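# The logarithmic correction to the Hausdorff dimension of a deterministic diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion coefficient of a periodically continued linear map is a very irregular function of the slope $a$. Its graph is known to have dimension 1, with a logarithmic correction of exponent at most 2. For the unbiased map we show that the exponent of the correction to the Hausdorff dimension is exactly $1/2$. The graph over $a>2$ has zero Hausdorff measure in the gauge $r/(\log 1/r)^{\alpha}$ if $\alpha>1/2$, and non-$\sigma$-finite measure if $\alpha<1/2$. Over an interval with right endpoint $\beta$, the exponent lies between $\frac12(1-\log2/\log\beta)$ and $\frac12$. In particular, no arc of the graph is a countable union of sets of finite length. We also show that every arc has Assouad dimension 2. Both properties distinguish the diffusion coefficient from the Takagi function.

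## 1. Introduction

A particle driven by a chaotic, spatially periodic map can diffuse normally, and yet its diffusion coefficient can respond erratically to small changes of the map. Klages and Dorfman [1] observed this for a piecewise linear map of the line, with the slope as the control parameter. Groeneveld and Klages [2] later expressed the transport coefficients of this system through rapidly converging series. Using these series, Klages and Klauß [3] computed box-counting dimensions of the graphs and obtained values above 1.

Koza [4] argued that the Minkowski–Bouligand and Hausdorff dimensions are in fact 1, with a logarithmic correction. At Markov slopes he bounded the oscillation of the diffusion coefficient $D$ on an interval of length $\tau$ by $\tau(\log1/\tau)^\gamma$, with $\gamma=1$ or $2$. He left lower bounds open. Keller, Howard and Klages [5] proved the upper bound with $\gamma=2$ uniformly on compact sets of slopes greater than 2, and so established that both dimensions equal 1. For averages of observables, which depend on the invariant density in a simpler way than $D$, de Lima and Smania [6] obtained a central limit theorem for difference quotients in families of piecewise expanding unimodal maps.

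These results place the exponent of the correction to the Hausdorff dimension between 0 and 2. They do not show that such a correction exists. The Takagi function, to which $D$ is often compared, illustrates the difficulty. Its modulus of continuity contains a logarithm, but its graph has $\sigma$-finite length [7, 8], so its Hausdorff correction has exponent 0. Its Assouad dimension is 1 [9].

Our aim is to find the Hausdorff correction for $D$. We show that its exponent is $1/2$, and that the Assouad dimension of the graph is 2. The upper bound comes from a stopping argument in the space of slopes. The lower bound reduces to counting digit sequences in thin strips, which we do with the help of a theorem of Shmerkin [10, 11] on self-similar measures.

The paper is organized as follows. Section 2 describes the model and states the results. Section 3 derives a formula for the increments of $D$ and the upper bound. Section 4 solves the counting problem, and section 5 deduces the lower bound. Section 6 treats the Assouad dimension, and section 7 discusses what remains open.

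## 2. Basic formalism

### 2.1. The model

The particle moves according to $x_{n+1}=M_a(x_n)$, where
$$M_a(x)=ax\quad\text{for }-\tfrac12\le x<\tfrac12,\qquad M_a(x+1)=M_a(x)+1 .$$
This is the system of [2, 4] with zero bias. Its diffusion coefficient is $D(a)=\lim_n\langle x_n^2\rangle/2n$, with $x_0$ uniform in $[-\frac12,\frac12)$. It vanishes for $1<a\le2$, so we assume $a>2$.

We work on a compact interval $A=[a_-,a_+]\subset(2,\infty)$. The letters $c$ and $C$ denote positive constants depending on $A$, with further dependence shown by subscripts. We write $f\asymp g$ if $cg\le f\le Cg$.

### 2.2. Explicit form of the diffusion coefficient

Define integer digits $d_r$, remainders $y_r\in(-\frac12,\frac12]$ and half-integers $N_r$ by
$$y_0=\tfrac12,\qquad ay_{r-1}=d_r+y_r,\qquad N_r=-\tfrac12+d_1+\dots+d_r .$$
For zero bias, the formula of Groeneveld and Klages [2] (see also [4, section 2.2]) reads
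$$D(a)=\frac1{6W(a)}\sum_{r\ge0}a^{-r}N_r^3,\qquad W(a)=\sum_{r\ge0}ra^{-r}N_r. \tag{1}$$
The function $D$ is continuous [5, Proposition 2].

From $y_r=\sum_{j\ge1}a^{-j}d_{r+j}$ we get
$$\sum_{j\ge0}a^{-j}N_{r+j}=\frac a{a-1}(N_r+y_r). \tag{2}$$
This expression vanishes for $r=0$. Multiplying (2) by $a^{-r}$ and summing therefore gives $W=\frac a{a-1}\sum_r a^{-r}y_r$. Moreover, for every $n\ge0$,
$$\frac{a-2}{2(a-1)}\le\sum_{r=0}^na^{-r}y_r\le1 . \tag{3}$$
Hence $W\asymp1$ on $A$.

We also need that $D(a)>0$, which follows by a standard argument. Let $T$ be $M_a$ reduced to $[-\frac12,\frac12)$, let $\mathcal L$ be its transfer operator, and let $\omega(x)=(a-1)x$ be the displacement in one step. The invariant density $\chi$ is proportional to $\sum_ra^{-r}\operatorname{sgn}(y_r)\mathbf 1_{\{|x|<|y_r|\}}$ [12], so it is bounded away from zero. The operator $\mathcal L$ contracts the variation of functions of mean zero by the factor $2/a$ [5, Lemma 3]. Thus $v=\chi^{-1}\sum_{n\ge1}\mathcal L^n(\omega\chi)$ is bounded, and the Green–Kubo formula becomes
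$$2D=\int(\omega+v-v\circ T)^2\chi\,dx .$$

If $D$ vanished, $|x_n-x_0|$ would be bounded by a constant for all $n$ and almost all $x_0$. But for large $G$ the point $a^{-1}/(1-a^{-G-1})$ has a periodic $T$-orbit inside $(-\frac12,\frac12)$ and advances by one cell per period. Nearby points follow it for arbitrarily long. So $D>0$, and $D\asymp1$ on $A$.

### 2.3. Hausdorff measures and the Assouad dimension

Let $\Gamma(E)$ be the graph of $D$ over a set of slopes $E$, and let $\mathcal H^\varphi$ be the Hausdorff measure with gauge $\varphi$. For small $r$ put
$$\varphi_\alpha(r)=\frac r{(\log1/r)^{\alpha}},\qquad \psi(r)=\frac r{\sqrt{\log1/r}\;\log\log1/r}.$$
The exponent of the logarithmic correction to the Hausdorff dimension is
$$\alpha_*(E)=\inf\{\alpha:\mathcal H^{\varphi_\alpha}(\Gamma(E))=0\}.$$
A uniform oscillation bound $C\tau(\log1/\tau)^\gamma$ implies $\alpha_*\le\gamma$, so [5] gives $\alpha_*\le2$.

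The Assouad dimension of a planar set is the infimum of the numbers $s$ with the following property: for all $r<R$, the part of the set in any square of side $R$ can be covered by $C_s(R/r)^s$ squares of side $r$.

### 2.4. Results on the logarithmic correction

**Theorem 1.**

(i) *For every compact interval $A\subset(2,\infty)$ we have $\mathcal H^\psi(\Gamma(A))<\infty$.*

(ii) *Let $\beta\ge2$, and let $E\subset(\beta,\infty)$ have positive Lebesgue measure. Then $\Gamma(E)$ is not $\sigma$-finite for $\mathcal H^{\varphi_\alpha}$ whenever $0\le\alpha\le\frac12(1-\log2/\log\beta)$.*

Since $\varphi_\alpha=o(\psi)$ for $\alpha>1/2$, it follows that
$$\alpha_*\big((2,\infty)\big)=\frac12 .$$
For every interval $E\subset(2,\infty)$ with right endpoint $\beta$, it also follows that
$$0<\frac12\Big(1-\frac{\log2}{\log\beta}\Big)\le\alpha_*(E)\le\frac12 .$$

**Theorem 2.** *The graph of $D$ over every interval in $(2,\infty)$ has Assouad dimension 2.*

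## 3. Upper bound for the logarithmic correction

### 3.1. Basic properties of $d_r$ and $y_r$

A *cylinder of level $n$* is a maximal set of slopes in $A$ that share the digits $d_1,\dots,d_n$. Its *children* are the cylinders of level $n+1$ that it contains.

On a cylinder of level $n$, the function $ay_n(a)$ has derivative $a^n\sum_{r\le n}a^{-r}y_r$, which is positive by (3). By induction every cylinder is an interval, and on a cylinder of level $n\ge1$
$$y_n'(a)\asymp a^n . \tag{4}$$
For a cylinder $I$ of level $n$ put $\rho(I)=(\inf I)^{-n}$. Then $|I|\le C\rho(I)$, and $a^{-n}\asymp\rho(I)$ for all $a\in I$.

The cylinder $I$ has at most $2+C|I|/\rho(I)$ children. If $B_n$ denotes the sum of $\rho(I)$ over level $n$, it follows that $B_{n+1}\le(2/a_-)B_n+C$. Hence
$$B_n\le C\quad\text{for all }n. \tag{5}$$

We call $I$ *full* if $y_n(I)=(-\frac12,\frac12]$, and *long* if it has at least three children. A long cylinder has a full child. It therefore satisfies $|I|\asymp\rho(I)$, and $y_n$ increases by at least $c$ across it.

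### 3.2. Oscillations on a cylinder

For a finite or infinite word $w$ of integers, with partial sums $s_j=w_1+\dots+w_j$, put
$$V_a(w)=(P,Q)=\sum_{j\ge1}a^{-j}(s_j,s_j^2).$$
For a finite word the sum stops at its length. All our words have letters bounded by $C$. Thus $V_a(w)$ is bounded and Lipschitz in $a$, and truncating $w$ after $m$ letters changes it by $O(m^2a^{-m})$.

Let $a$ and $a'$ lie in the same cylinder $I$ of level $n\ge1$. Let $w$ and $w'$ be their digit sequences after position $n$, and put
$$S=N_n,\qquad \Theta=S^2-2nD(a),\qquad (P,Q)=V_a(w),\qquad (P',Q')=V_a(w').$$
We claim that
$$2W(a')\,a^n\,[D(a')-D(a)]=\Theta\,(P'-P)+S\,(Q'-Q)+O(1). \tag{6}$$

To prove this, let $H_r(N)=N^3-6D(a)rN$, and write $N'_r$ for $N_r(a')$. By (1),
$$\sum_ra^{-r}H_r(N_r)=0,\qquad \sum_r(a')^{-r}H_r(N_r')=6W(a')[D(a')-D(a)].$$
Replacing $(a')^{-r}$ by $a^{-r}$ changes the second sum by $O(|a'-a|)=O(a^{-n})$. When we subtract the two sums, the terms with $r\le n$ cancel. For the remaining terms we use
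$$H_{n+j}(S+s)-H_{n+j}(S)=3\Theta s+3Ss^2+\big(s^3-6D(a)js\big).$$
The last bracket contributes $O(1)$ when summed with the weights $a^{-j}$. This proves (6).

Because $|S|\le\sqrt{|\Theta|}+C\sqrt n$ and $|S|\le Cn$, formula (6) gives
$$\operatorname{osc}_ID\le C\rho(I)\big(|\Theta|+\sqrt n\big)\le Cn^2\rho(I). \tag{7}$$
In particular, $\Theta$ varies by only $O(1)$ on $I$. We write $\Theta(I)$ for its value at some fixed point of $I$.

By (2), $P'-P=\frac a{a-1}\big(y_n(a')-y_n(a)\big)+O(a^{-n})$. Suppose that $I$ is long, and let $a$ and $a'$ tend to its endpoints in (6). Writing $[D]_I=D(\sup I)-D(\inf I)$, we obtain
$$\sigma[D]_I\ge\rho(I)\big(c|\Theta(I)|-C\sqrt n\big)\qquad\text{if }\sigma=\pm1\text{ and }\sigma\Theta(I)\ge0. \tag{8}$$

### 3.3. Covering of the graph

The graph over a cylinder $I$ of level $n\ge2$ can be covered by squares of side $C\rho(I)$ whose total $\psi$-weight is at most
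$$C\,\frac{\rho(I)+\operatorname{osc}_ID}{\sqrt n\log n}. \tag{9}$$
We shall partition $A$ into cylinders of arbitrarily high level so that the sum of (9) stays bounded. The idea is that $\Theta$ is of size about $\sqrt n$ when it changes sign, and that increments of $D$ telescope as long as the sign does not change.

Let $g(n)=\lceil K\log n\rceil$, with $K$ so large that $(2/a_-)^{g(n)}\le n^{-4}$. Fix a large $n_0$ and put $n_1=n_0^4$. Call a cylinder *bad* if, for some $n\ge n_0$, its level is $n+g(n)$ and none of its ancestors of levels $n,\dots,n+g(n)-1$ is long.

Each cylinder of level $n$ has at most $2^{g(n)}$ such descendants. By (5) and (7),
$$\sum_{I\text{ bad}}\big(\rho(I)+\operatorname{osc}_ID\big)\le C\sum_{n\ge n_0}n^{-4}n^2\le C. \tag{10}$$

For each cylinder $I_0$ of level $n_0$, choose $\sigma=\pm1$ with $\sigma\Theta(I_0)\ge0$. Descend from $I_0$, and stop at the first cylinder $I$ that is of one of three types:

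- (a) $I$ is bad.
- (b) $I$ is long and not bad, and $\sigma\Theta(I)<0$.
- (c) $I$ is long and not bad, $\sigma\Theta(I)\ge0$, and the level of $I$ is at least $n_1$.

Every branch stops by level $n_1+g(n_1)$, so we obtain a finite partition of $A$. Type (a) contributes at most $C$ to the sum of (9), by (10).

Let $I$ be of type (b) and level $n$. Let $I'$ be its last long proper ancestor inside $I_0$, or $I_0$ itself if there is none. Then $\sigma\Theta(I')\ge0$. The levels of $I$ and $I'$ differ by at most $g(n)$, because no bad cylinder was met. Hence
$$|\Theta(I)|\le|\Theta(I)-\Theta(I')|\le C(|S|+\log n)\log n\le C\big(\sqrt{|\Theta(I)|}+\sqrt n\big)\log n .$$
It follows that $|\Theta(I)|\le C\sqrt n\log n$. By (7),
$$\operatorname{osc}_ID\le C|I|\sqrt n\log n. \tag{11}$$
So type (b) contributes at most $C\sum|I|\le C$.

For type (c), inequalities (7) and (8) give $\operatorname{osc}_ID\le C\big(\sigma[D]_I+C|I|\sqrt{n_1}\big)$. The increments $[D]_I$ of all stopped cylinders in $I_0$ add up to $[D]_{I_0}$. Using (5), (7), (10) and (11), we find
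$$\sum_{\rm(c)}\operatorname{osc}_ID\le C\Big(\sum_{I_0}\operatorname{osc}_{I_0}D+\sum_{\rm(a),(b)}\operatorname{osc}_ID+\sqrt{n_1}\Big)\le C\big(n_0^2+\sqrt{n_1}\log n_1\big).$$
These cylinders are long and have level at least $n_1=n_0^4$, so they too contribute at most $C$. Letting $n_0\to\infty$ proves Theorem 1(i). ∎

## 4. Words in a thin strip

By (6), slopes in one cylinder that have nearly the same value of $D$ give points $V_a(w')$ close to one line. We therefore have to count words near a line.

Call a word $w$ of length $m$ *$a$-admissible* if there are $x_0,\dots,x_m\in[-\frac12,\frac12]$ with $ax_{j-1}=w_j+x_j$ for all $j$. Its subwords are then admissible, and its letters satisfy $|w_j|\le p:=\lfloor(a+1)/2\rfloor$. Every block of consecutive digits of a slope $a$ is $a$-admissible.

**Proposition 3.** *For almost every $a_0>2$ and every $\varepsilon>0$ there are a neighbourhood $U$ of $a_0$ and a constant $C$ with the following property. Let $a\in U$, $m\ge1$ and $K\ge1$, and let $L$ be a line. Among the words of length $m$ that are admissible for some slope in $U$, at most $CK(2+\varepsilon)^m$ satisfy $\operatorname{dist}(V_a(w),L)\le Ka^{-m}$. If $L$ is vertical, at most $CK(1+\varepsilon)^m$ do.*

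The number 2 is optimal. All $2^m$ words with $s_j\in\{0,1\}$ are admissible and lie on the line $Q=P$. This is the reflection symmetry that also produces large level sets of the Takagi function [13].

### 4.1. Reduction to blocks

Let $Z_a(m)$ be the largest number of $a$-admissible words of length $m$ with $V_a(w)$ within $a^{-m}$ of one line. Let $X_a(m)$ be the same quantity for vertical lines. We write a line as $Q-2\xi P=\text{const}$, with $\xi=\infty$ for a vertical line.

Let $u$ be a word whose letters have sum $s$. Then $V_a(uv)$ is obtained from $V_a(v)$ by the shear $(P,Q)\mapsto(P,Q+2sP)$, multiplication by $a^{-|u|}$, and a translation depending only on $u$ and $|v|$. The inverse shear has norm at most $1+2|s|$, and it changes the parameter $\xi$ of a line to $\xi-s$.

Split a strip of half-width $Ka^{-m}$ into $O(Km)$ parallel strips of half-width $ca^{-m}/m$. Suppose that $w=uvw'$ has length $m$, that $|v|=\ell$, and that $V_a(w)$ lies in a given one of these strips. If $c$ is small enough, $V_a(vw')$ is within $a^{-\ell}$ of a line that is determined by $u$ and has parameter $\xi-s$. By truncation, $V_a(v)$ is within $C\ell^2a^{-\ell}$ of the same line.

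Given $u$, there are therefore at most $C\ell^2Z_a(\ell)$ choices for $v$. Choosing the blocks one after another, we find at most
$$C_\ell\,Km\,\big(C\ell^2Z_a(\ell)\big)^{m/\ell} \tag{12}$$
admissible words in the original strip. For a vertical strip, $Z_a$ may be replaced by $X_a$. It follows from (12) that the limit $\Lambda(a)=\lim_mZ_a(m)^{1/m}$ exists.

The set of slopes for which a given word is admissible is closed. For fixed $a_0$ and $\ell$ we can thus choose $U$ so that every word $v$ of length $\ell$ that is admissible for a slope in $U$ is $a_0$-admissible. We can also arrange that $|V_a(v)-V_{a_0}(v)|\le a_0^{-\ell}$ and $a^{-\ell}\le2a_0^{-\ell}$ for $a\in U$. Then (12) holds for the words in Proposition 3, with $Z_{a_0}(\ell)$ or $X_{a_0}(\ell)$ in place of $Z_a(\ell)$.

It remains to prove that, for almost every $a$,
$$\lim_mX_a(m)^{1/m}=1\qquad\text{and}\qquad\Lambda(a)\le2. \tag{13}$$
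For the rest of this section $a$ is fixed and transcendental, and we omit the subscript on $X$ and $Z$.

### 4.2. Vertical strips

Since $a$ is transcendental, $y_r\ne\frac12$ for $r\ge1$. The relation $ax_{j-1}=w_j+x_j$ determines $w_j$ and $x_j$ unless $x_j=\pm\frac12$. After such a step the points are $\pm y_r$, and no further ambiguity occurs. So each $x_0$ is the initial point of at most two admissible words of a given length $k$.

The set of initial points of a word is closed. By compactness there is $\delta_k>0$ such that any interval of length $\delta_k$ contains initial points of at most two words of length $k$.

For an admissible word of length $m$ we have
$$x_0=(1-1/a)P+O(ma^{-m}). \tag{14}$$
A vertical strip of half-width $a^{-m}$ thus confines $x_0$ to $O(m/\delta_k)$ intervals of length $\delta_ka^{-m}$. Fix one of them. The first $ik$ letters then confine $x_{ik}$ to an interval of length at most $\delta_k$, which leaves at most two choices for the next $k$ letters. Hence $X(m)\le C_km2^{m/k}$ for every $k$. This is the first half of (13).

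### 4.3. Bounded walks

Fix an integer $B\ge1$. Let $\mathcal K_m$ be the set of sequences $k\in\{-B,\dots,B\}^m$ with $|k_{j+1}-k_j|\le p$. For $t\in[0,1]$ put
$$F_t(k)=\sum_{j=1}^ma^{-j}(k_j-t)^2 .$$
Let $Y_t(m)$ be the largest number of $k\in\mathcal K_m$ whose values $F_t(k)$ lie in one interval of length $a^{-m}$.

**Lemma 4.** *For almost every $a>2$ and every $B$, we have $\limsup_m\big(\sup_tY_t(m)\big)^{1/m}\le2$.*

We first prove such a bound at much finer scales, using a separation argument in the spirit of Hochman [14]. Shmerkin's theorem then carries it to the scale $a^{-m}$. Barral and Feng [15] used that theorem in a similar way to count overlaps in algebraic systems.

*Step 1: fine scales.* Let $k,k',k''\in\{-B,\dots,B\}^m$ have three different first entries. Put $P_k(z)=\sum k_jz^j$, $Q_k(z)=\sum k_j^2z^j$ and
$$\Pi=(P_{k'}-P_k)(Q_{k''}-Q_k)-(P_{k''}-P_k)(Q_{k'}-Q_k).$$
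The constant term of $\Pi(z)/z^2$ is $(k_1'-k_1)(k_1''-k_1)(k_1''-k_1')$, a nonzero integer. The $i$th coefficient is at most $C_B(i+1)$ in absolute value.

By Jensen's formula, $\Pi(z)/z^2$ has at most $K_B$ zeros $z_i$ in $|z|\le3/4$. Dividing them out and applying Harnack's inequality gives $|\Pi(z)/z^2|\ge c_B\prod_i|z-z_i|$ on $|z|\le1/2$. So the set of $z\in(0,\frac12)$ with $|\Pi(z)/z^2|\le\delta$ has measure at most $C_B\delta^{1/K_B}$.

There are at most $(2B+1)^{3m}$ triples. By the Borel–Cantelli lemma, for almost every $a$ there is $R_0$ such that
$$|\Pi(1/a)|\ge e^{-R_0m}\quad\text{for all }m\text{ and all such triples}. \tag{15}$$
Finitely many exceptional $m$ are absorbed by enlarging $R_0$, since $\Pi(1/a)\neq0$ for transcendental $a$.

At $z=1/a$ we have $F_t(k)=Q_k-2tP_k+\text{const}$. The value $\Pi(1/a)$ is thus unchanged if $Q$ is replaced by $F_t$. Suppose that three sequences of length $m$ share a prefix, have three different next entries, and have values of $F_t$ within $a^{-Rm}$ of each other. Removing the prefix gives a triple with $|\Pi(1/a)|\le C_Ba^{m-Rm}$. This contradicts (15) for a large integer $R$ that does not depend on $m$ or $t$.

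The sequences with $F_t$ in one interval of length $a^{-Rm}$ therefore form a tree with at most two branches at each vertex. Consequently,
$$\text{an interval of length }a^{-Rm}\text{ contains }F_t(k)\text{ for at most }2^m\text{ sequences }k\in\{-B,\dots,B\}^m. \tag{16}$$

*Step 2: the scale $a^{-m}$.* We use the following result [10, Proposition 5.2], in the form given in [11, Proposition 3.12]. It assumes no separation condition.

> Let $0<\lambda<1$, and let $\zeta_i$ be independent, identically distributed variables with finitely many real values. Let $\mu$ and $\mu_n$ be the laws of $\sum_{i\ge0}\lambda^i\zeta_i$ and $\sum_{0\le i<n}\lambda^i\zeta_i$. Write $\Sigma_k(\mu,q)=\sum_J\mu(J)^q$, where $J$ runs over the dyadic intervals of length $2^{-k}$, and $\tau(q)=\liminf_k\,(-k^{-1}\log_2\Sigma_k(\mu,q))$. Let $k(n)$ be the least integer with $2^{-k(n)}\le\lambda^n$. Suppose that $q>1$, that $\tau$ is differentiable at $q$, and that $\tau(q)<q-1$. Then for every positive integer $R$,
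> $$\lim_{n\to\infty}\frac{\log\Sigma_{Rk(n)}(\mu_n,q)}{n\log\lambda}=\tau(q).$$

Since $2p+1\le a+2<2a$, we can fix $\ell$ with $2^\ell<|\mathcal K_\ell|\le(2a)^\ell$. Fix $t$. Take $\lambda=a^{-\ell}$, and let $\zeta_i$ be the value of $F_t$ at a uniformly chosen element of $\mathcal K_\ell$. Define $\kappa$ by $\lambda^\kappa=2^\ell/|\mathcal K_\ell|$, so that $0<\kappa\le1$.

By (16), $\mu_n$ gives mass at most $\lambda^{\kappa n}$ to each interval of length $\lambda^{Rn}$. Hence $\Sigma_{Rk(n)}(\mu_n,q)\le\lambda^{\kappa n(q-1)}$. At every point $q>1$ where $\tau$ is differentiable, either $\tau(q)\ge q-1$ or the quoted result applies. In both cases $\tau(q)\ge\kappa(q-1)$.

As $\tau$ is concave, such points $q$ can be taken arbitrarily large. Since $\mu(J)^q\le\Sigma_k(\mu,q)$ for dyadic $J$ of length $2^{-k}$, it follows that $\mu(J)=O(|J|^{\kappa'})$ for all intervals $J$ and every $\kappa'<\kappa$.

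Each element of $\mathcal K_{n\ell}$ is a concatenation of $n$ elements of $\mathcal K_\ell$, and it occurs with probability $|\mathcal K_\ell|^{-n}$. The rest of the random series is $O(\lambda^n)$. Therefore
$$Y_t(n\ell)=O\big(|\mathcal K_\ell|^n\lambda^{\kappa'n}\big)=O\big(2^{n\ell}\lambda^{-(\kappa-\kappa')n}\big).$$
Letting $\kappa'\uparrow\kappa$ gives $\liminf_mY_t(m)^{1/m}\le2$.

*Step 3: uniformity in $t$.* Given $t$ and a block length $\ell'$, let $t'$ be so close to $t$ that $|F_{t'}-F_t|\le a^{-\ell'}$ on $\mathcal K_{\ell'}$. If $F_{t'}(k)$ lies in a given interval of length $a^{-m}$, the preceding blocks of $k$ determine the value of $F_t$ on the next block up to $C_Ba^{-\ell'}$. Hence
$$Y_{t'}(m)\le C_{B,\ell'}\big(C_BY_t(\ell')\big)^{m/\ell'}.$$
By Step 2 we can choose $\ell'$ with $(C_BY_t(\ell'))^{1/\ell'}<2+\varepsilon$. Compactness of $[0,1]$ completes the proof. ∎

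### 4.4. Arbitrary strips

Let $a$ satisfy Lemma 4, and suppose that $\Lambda=\Lambda(a)>2$. We shall show that most words in an extremal strip are nearly bounded walks, and so reach a contradiction.

Consider integer sequences $\hat k_0,\dots,\hat k_m$ with a given first term, increments bounded by $p$, and at most $2\eta m+1$ nonzero increments. Their number is at most $\sum_{i\le2\eta m+1}\binom mi(2p)^i$. Fix $\eta>0$ so small that this is at most $\theta^m$ for large $m$, where $2\theta<\Lambda$.

Let $m=n\ell$, and consider the admissible words of length $m$ within $a^{-m}$ of a line with parameter $\xi$. Divide each word into $n$ blocks of length $\ell$. Call a block *steep* if $|\xi-s|\ge a^\ell$, where $s$ is the sum of all preceding letters.

For a steep block, the line found in section 4.1 is nearly vertical. Since $Q$ is bounded, it confines $P$ to an interval of length $C\ell^2a^{-\ell}$. So a steep block can be chosen in at most $C\ell^2X(\ell)$ ways. Summing over the possible sets of steep blocks, we find at most
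$$Cm\,2^n(C\ell^2)^nZ(\ell)^{(1-\eta)n}X(\ell)^{\eta n}$$
words with at least $\eta n$ steep blocks. The $m$th root of this expression tends to $\Lambda^{1-\eta}<\Lambda$ as $m\to\infty$ and then $\ell\to\infty$.

Fix $\ell$ large. For large $m$ there is then a line near which at least $Z(m)/2$ words have fewer than $\eta n$ steep blocks. For these words, $|s_j-\xi|\le a^\ell+p\ell$ for all but $\eta m$ indices $j\ge1$. In particular $|\xi|\le C_\ell m$. Hence their values
$$\sum_{j\le m}a^{-j}(s_j-\xi)^2=Q-2\xi P+\text{const}$$
lie in one interval of length $C_\ell ma^{-m}$.

Put $t=\xi-\lfloor\xi\rfloor$, $k_j=s_j-\lfloor\xi\rfloor$ and $B=\lceil a^\ell+p\ell\rceil+1$, with $s_0=0$. Let $\bar k_j$ be the point of $[-B,B]$ nearest to $k_j$, and let $\hat k_j=k_j-\bar k_j$. Both sequences have increments bounded by $p$, and together they determine the word. The sequence $\hat k$ has at most $2\eta m+1$ nonzero increments, so there are at most $\theta^m$ possibilities for it.

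The difference $(k_j-t)^2-(\bar k_j-t)^2$ is determined by $\hat k_j$. Indeed, it vanishes if $\hat k_j=0$, and otherwise $\bar k_j=B\operatorname{sgn}\hat k_j$. Thus, once $\hat k$ is fixed, $F_t(\bar k)$ lies in a fixed interval of length $C_\ell ma^{-m}$. We conclude that
$$Z(m)\le C_\ell\,m\,\theta^m\sup_tY_t(m).$$
Lemma 4 now gives $\Lambda\le2\theta$, a contradiction. This proves (13) and Proposition 3. ∎

## 5. Lower bound for the logarithmic correction

Let $E$, $\beta$ and $\alpha$ be as in Theorem 1(ii). Choose a density point $a_0\in E$ for which Proposition 3 holds. Since $a_0>\beta$, we can choose $\varepsilon$ and a compact interval $U$ around $a_0$, as in that proposition, with
$$\alpha+5\varepsilon<\alpha_1:=\frac12\Big(1-\frac{\log(2+\varepsilon)}{\log\inf U}\Big).$$
Take $A=U$. Let $\mu_U$ be the image of Lebesgue measure on $U$ under $a\mapsto(a,D(a))$. We shall estimate the mass of small discs centred at typical points of the graph.

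Let $I_k(a)$ be the cylinder of level $k$ containing $a$. By (5) and the Borel–Cantelli lemma, almost every $a\in U$ satisfies
$$\operatorname{dist}\big(a,\partial I_k(a)\big)>k^{-2}\rho(I_k(a))\quad\text{for all large }k.$$
Fix such an $a$. Let $\mathcal B$ be the disc of small radius $r$ centred at $(a,D(a))$, and define $n$ by $a^{-n-1}<r\le a^{-n}$.

We first count the cylinders of level $n$ that meet $[a-r,a+r]$. Put $m_1=\lceil3\log_2n\rceil$ and $k=n-m_1$. Then $[a-r,a+r]\subset I_k(a)$, and by (4) the function $y_k$ varies by $O(a^{-m_1})$ on this interval. By (14), the words $d_{k+1}\dots d_n$ of the slopes in the interval have their points $V_a$ in a vertical strip of half-width $Cm_1a^{-m_1}$. Proposition 3 bounds the number of these cylinders by
$$Cm_1(1+\varepsilon)^{m_1}\le Cn^{5\varepsilon}\log n. \tag{17}$$

Let $I$ be one of them, and suppose it contains a slope $a_1$ with $(a_1,D(a_1))\in\mathcal B$. Apply (6) with $a_1$ as the reference slope. Every $a'\in I$ with $(a',D(a'))\in\mathcal B$ satisfies
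$$|\Theta(P'-P)+S(Q'-Q)|\le C .$$
Either $S^2\ge nD(a_1)$ or $|\Theta|\ge nD(a_1)$. Since $D\asymp1$, it follows that $|\Theta|+|S|\ge c\sqrt n$. So $(P',Q')$ lies within $Cn^{-1/2}$ of a fixed line.

Put $m=\lfloor\log_{a_1}\sqrt n\rfloor$. The word $d_{n+1}\dots d_{n+m}$ of $a'$ has its point $V_{a_1}$ within $Cm^2a_1^{-m}$ of this line. By Proposition 3 there are at most $Cm^2(2+\varepsilon)^m$ such words. Each corresponds to a cylinder of length at most $Ca_1^{-n-m}$. The contribution of $I$ to $\mu_U(\mathcal B)$ is therefore at most
$$Cr\,m^2\Big(\frac{2+\varepsilon}{a_1}\Big)^m\le Cr\,(\log n)^2\,n^{-\alpha_1}.$$
Together with (17), this gives
$$\mu_U(\mathcal B)\le Cr\,(\log n)^3\,n^{5\varepsilon-\alpha_1}=o(\varphi_\alpha(r)).$$

By the mass distribution principle, every Borel set of positive $\mu_U$-measure has infinite $\mathcal H^{\varphi_\alpha}$-measure. Since $\mu_U(\Gamma(E))>0$, the set $\Gamma(E)$ cannot be covered by countably many sets of finite $\mathcal H^{\varphi_\alpha}$-measure. This proves Theorem 1(ii). ∎

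## 6. The Assouad dimension

We shall find squares that the graph crosses from bottom to top at many almost equally spaced places. The link between slices and the Assouad dimension is familiar for Takagi-type graphs [16]. Here the large factor $S$ in (6) stretches the graph vertically, and folds of the map supply the equal spacing.

### 6.1. Prescribing the digits

Every cylinder of positive length contains a full cylinder. Otherwise none of its descendants would be long, and their total length at level $n$ would be $O((2/a_-)^n)$. Hence every open interval of slopes contains a full cylinder.

On a full cylinder of level $k$, the range of $ay_k(a)$ contains $(-a_-/2,a_-/2)$. Appending the digit $0$ therefore gives a full cylinder. After appending $1$ or $-1$, the range of $y_{k+1}$ contains $(-\delta,\delta)$, where $\delta=\min(\frac12,\frac{a_-}2-1)$. Each further zero doubles this interval until the cylinder is full again.

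It follows that, for every open interval $O\subset A$ and every half-integer $S$, there is a full cylinder in $O$ with
$$N_k=S\qquad\text{and level}\qquad k\le C_O(|S|+1). \tag{18}$$
Its interior contains a slope $a_*$ with $y_k(a_*)=0$. All later digits of $a_*$ vanish, so all cylinders of level $n\ge k$ that contain $a_*$ are full. Also $|y_r(a_*)|<\frac12$ for $1\le r\le k$, since $a_*$ is not an endpoint of a cylinder of level $r$.

### 6.2. Arithmetic progressions

In the coordinate $u=x-\frac12$ the map becomes
$$f_a(u)=\nu(u)+a(u-\nu(u)),\qquad \nu(u)=\lfloor u\rfloor+\tfrac12 .$$
It is odd away from the integers. Call $u$ *terminating* if its orbit avoids the integers and reaches one of the fixed points $\pm\frac12$. Its *itinerary* is the sequence $\nu_r=\nu(f_a^ru)$, and $u=(1-1/a)\sum_ra^{-r}\nu_r$. A terminating itinerary persists under small changes of $a$, and the corresponding point moves continuously.

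**Lemma 5.** *Let $i\ge1$. Every open interval of slopes has an open subinterval on which the following holds, with a fixed $h\le2^{1-i}$ and fixed itineraries. There are terminating points $e_1,\dots,e_{2^i}\in[-\frac12,\frac12]$ whose itineraries have the same absolute values $|\nu_r|$, and*
$$\Big|e_l-\Big(l-\frac{2^i+1}2\Big)h\Big|<\frac h{10}\qquad(1\le l\le2^i).$$

*Proof.* For $i=1$ take the points $\pm\frac12$ and $h=1$.

Suppose that the statement holds for $i$ on an open interval $O$. Put $u_*=2^{i-1}h$, so that $e_l<u_*\le1$ for all $l$. Take $a_*\in O$ as in (18), with $S=\frac12$. There is $\delta>0$ such that, for $a$ near $a_*$ and $-\delta<u<0$, the itinerary of $u$ begins with $N_0,\dots,N_k$ and
$$f_a^k(u)=\tfrac12+y_k(a)+a^ku .$$

For large $j$, choose $a$ near $a_*$ with $a^{j-k}y_k(a)=u_*-\frac12$. The points $u=a^{-j}(e_l-u_*)$ lie in $(-\delta,0)$ and satisfy
$$f_a^r(u)=\tfrac12+a^{r-j}\big(e_l-\tfrac12\big)\qquad(k\le r\le j).$$
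Indeed, for $k\le r<j$ the right side is within $1/a<\frac12$ of $\frac12$. So these points have a common itinerary up to time $j-1$ and then land on the $e_l$.

Together with their negatives, they are $2^{i+1}$ terminating points in $(-\frac12,\frac12)$ with the same $|\nu_r|$. They satisfy the required inequalities with spacing $a^{-j}h$. The inequalities are strict, so they persist for nearby slopes. ∎

### 6.3. Transfer to the graph

Fix $i$, and let $O$ be a compact subinterval of $A$, of positive length, on which Lemma 5 holds. Let $w^l$ be the infinite word with partial sums $s_j=\nu_{j-1}(e_l)-\frac12$. It is the digit sequence of the point $x_l(a)=(e_l(a)-\frac12)/a$, whose $T$-orbit stays inside $(-\frac12,\frac12)$ and ends at $0$. The quantity
$$P+Q=\sum_{j\ge1}a^{-j}\big(\nu_{j-1}^2-\tfrac14\big)$$
does not depend on $l$.

Choose a late position $j_0$, the same for all $l$. Form $\tilde w^l$ by changing the zero at that position to $\pm1$, so that $|s_j+\frac12|=\frac32$ for $j\ge j_0$. This increases $P+Q$ by $2\sum_{j\ge j_0}a^{-j}$. If $j_0$ is large, then for all $a\in O$ the word $\tilde w^l$ is the digit sequence of a point $\tilde x_l(a)$ whose orbit also stays inside $(-\frac12,\frac12)$, and $|\tilde x_l-x_l|\le h/(10a)$.

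Now let $S$ be large and positive, and take $a_*\in O$ as in (18). Let $n$ be the integer nearest to $(S^2-S)/(2D(a_*))$. Then $n>k$, the cylinder $I$ of level $n$ containing $a_*$ is full, and $\Theta=S+O(1)$ on $I$.

By the intermediate value theorem there are slopes $a_l,\tilde a_l\in I$ with $y_n(a_l)=x_l(a_l)$ and $y_n(\tilde a_l)=\tilde x_l(\tilde a_l)$. Their digits after position $n$ are $w^l$ and $\tilde w^l$. The right side of (6) equals $S[(P'+Q')-(P+Q)]+O(1)$. With $\rho=\rho(I)$ and $a_1$ as the reference slope, we obtain
$$|D(a_l)-D(a_1)|\le C\rho,\qquad D(\tilde a_l)-D(a_1)\ge\big(cSa_+^{-j_0}-C\big)\rho. \tag{19}$$

By (4) and Lemma 5, for large $S$ the $2^i$ intervals with endpoints $a_l$ and $\tilde a_l$ are at mutual distance at least $r=ch\rho$. They all lie in one interval of length $R=C2^ih\rho$. The constants here do not depend on $i$.

For large $S$, (19) and the continuity of $D$ show that the graph crosses one and the same horizontal band of height $R$ over each of these intervals. A square of side $R$ therefore contains at least $c4^i$ points of the graph at mutual distance at least $r$, while $R/r\asymp2^i$. Since $i$ is arbitrary, Theorem 2 follows. ∎

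## 7. Summary and conclusions

We have determined the logarithmic correction to the Hausdorff dimension of the graph of the diffusion coefficient at zero bias. Over the whole diffusive range $a>2$ its exponent is $1/2$. The upper bound improves the value 2 that follows from [5], and the lower bound is a lower bound of the kind asked for in [4]. The value $1/2$ comes from the quantity $\Theta=N_n^2-2nD$ in (6), which controls the difference quotients and moves in steps of order $\sqrt n$ when it changes sign.

Theorem 1(ii) also bounds the Minkowski–Bouligand correction from below. Let $\mathcal N(r)$ be the number of squares of side $r$ needed to cover the graph over an interval with right endpoint $\beta$. Then $r\mathcal N(r)/(\log1/r)^\alpha\to\infty$ for every $\alpha<\frac12(1-\log2/\log\beta)$. We have not determined the exact exponent of that correction here.

Theorem 2 shows that no exponent below 2 bounds box counts uniformly over all windows. This is consistent with the scale-dependent dimensions above 1 found in [3]. The windows we construct are extremely small, however, and they do not explain the computed values.

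Two limitations remain. On a bounded interval of slopes we have only the two-sided estimate of section 2.4, whose sides agree as $\beta\to\infty$, and the exact local exponent is open. The proofs also use the symmetry of the unbiased map. With a bias, the orbits of $\frac12$ and $-\frac12$ enter separately, and the strip count of section 4 would have to treat both at once.
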